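\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Exp}{\operatorname{\mathbf{E}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adv}{\operatorname{adv}}

\title{Linear Spreading and Shape Theorems for\\ the Biased Voter Model on Disordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The biased voter model of Williams and Bjerknes (Nature, 1972) describes how an advantageous mutation invades a spatial population.
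Each vertex of a graph is a mutant or a resident.
A resident converts each of its neighbors at rate~1, and a mutant does so at rate $r>1$.
Bramson and Griffeath proved in 1980--81 that on $\ZZ^d$ a surviving mutation spreads at linear speed and approaches a deterministic shape.

Their argument depends on the regularity of the lattice.
For a small advantage, it has not been known whether the theorem holds in a disordered habitat, such as a percolation cluster in~$\ZZ^d$.
We show that it does.
We prove that for every $r>1$ the mutation spreads at linear speed on \emph{every} connected graph of uniformly subexponential growth, and that no exponential growth bound suffices.
On graphs of polynomial growth, the set of mutants at time $t$ is a ball of a deterministic distance, up to an error of $\sqrt t\ln^2 t$.
This yields the shape theorem on the infinite percolation cluster for all $d\geq2$, $p>p_c$, and $r>1$.
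Linear spreading holds for a wide class of update rules, which need not be monotone, and the other two results hold for all monotone rules in the class.
In particular, on an $n$-vertex graph of subexponential growth and diameter $D$, the Moran process is absorbed after $\Theta(nD)$ steps in expectation.
\end{abstract}

\section{Introduction}

How fast a beneficial gene advances through a habitat is one of the oldest questions of mathematical biology.
Its standard stochastic formulation is the \emph{biased voter model}, proposed by Williams and Bjerknes~\cite{WB} for the growth of a tumor in a layer of cells.
The individuals occupy the vertices of a connected graph $G$, and each is a \emph{mutant} or a \emph{resident}.
A resident places a copy of itself on each neighbor at rate 1, and a mutant does so at rate $r>1$.
Normalizing these rates in different ways gives the update rules of evolutionary graph theory~\cite{LHN,ARS}, the best known of which is the \emph{Moran process}.

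Whether the mutation survives is easy to decide.
The number of mutants performs a time-changed biased random walk, so on an infinite graph of bounded degree a single mutant survives with probability $1-1/r$.
This says nothing about \emph{where} the mutants are.
On a regular tree, for example, a mutation with small advantage may survive while vanishing from every finite region (see~\cite{LTV}).

On $\ZZ^d$, the answer was given by Bramson and Griffeath~\cite{BG1,BG2}.
They showed that a surviving mutation fills a ball whose radius is linear in time, and that the set of mutants, scaled by time, converges to a convex set.
Their \emph{shape theorem} is the basis of the spatial models of cancer initiation in~\cite{DFL,FGLSt}.
It has been extended to stacked lattices~\cite{FGLSt} and to death--Birth updating on $\ZZ^d$~\cite{FGLSi}.

Real tissues and habitats have holes, dead ends, and bottlenecks, and for these much less is known.
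If $r$ is large, linear spreading follows by comparison with a contact process along a shortest path.
If $r$ is close to 1, the lattice proofs use a dual system of branching and coalescing random walks, and they rely on the walks having no drift of their own.
This fails on an irregular graph.
Bertacchi, Lanchier, and Zucca~\cite{BLZ} studied a biased voter model on the infinite percolation cluster, as a model of two competing symbionts.
They solved the neutral case for all $p>p_c$.
With selection, they treated only $p=1$, and noted that for $p<1$ their methods need conditions on the parameters that are far from optimal.
To our knowledge, both linear spreading and the shape theorem have remained open in this generality.

\subsection{Our Contribution}

We resolve both questions.
Linear spreading turns out to need no regularity at all, and no information about random walks on the graph.
It follows from an upper bound on the volume of balls.

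Let $B(v,k)$ be the ball of radius $k$ around $v$.
We say that $G$ has \emph{subexponential growth} if $|B(v,k)|\leq f(k)$ for all $v$ and $k$, where $f$ is non-decreasing and $\ln f(k)=o(k)$.
It has \emph{polynomial growth} if $f$ can be taken to be a polynomial.

Our results hold for a class of update rules that we call \emph{selective}, defined in Sec.~\ref{sec:prelims}.
Roughly, a rule is selective if mutants never do worse than in a neutral reversible voter model, and a few local changes at any point of the interface can make them do strictly better.
For every $r>1$, the class contains the biased voter model and the four standard variants of the Moran process.
We write $M_t$ for the set of mutants at time $t$.

\begin{theorem}
\label{thm:linear}
Consider a selective rule on a connected graph of subexponential growth.
There are constants $\alpha,\gamma,C>0$, depending only on $f$ and the parameters of the rule, such that:
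\begin{enumerate}
\item[(a)] If $M_0=\{x\}$, the mutation never dies out with probability at least $\gamma$.
\item[(b)] If $M_0=\{x\}$, then for all $t\geq0$,
\[
    \Pr\big[M_t\neq\emptyset \text{ and } B(x,\alpha s)\not\subseteq M_s \text{ for some } s\geq t\big]\leq Ce^{-\gamma t}.
\]
\item[(c)] For any $M_0$, almost surely either the mutation dies out, or each vertex is a mutant from some time on.
If $M_0$ is infinite, the latter occurs.
\end{enumerate}
\end{theorem}

The theorem covers every connected subgraph of $\ZZ^d$, with a speed that depends only on $d$ and $r$ for the standard rules.
This includes critical percolation clusters, spanning trees, and combs, on which random walks can be subdiffusive.
The growth condition cannot be relaxed to $f(k)=O(g^k)$ for any $g>1$ (Sec.~\ref{sec:tight}).
The theorem also applies to the model of~\cite{BLZ}, where it shows that the fitter symbiont eliminates the other for every $p>p_c$.

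On finite graphs, we obtain the exact order of the absorption time of the usual discrete-time Moran process.

\begin{corollary}
\label{cor:moran}
Fix $r>1$ and a subexponential $f$.
On every connected $n$-vertex graph with growth bound $f$ and diameter $D$, the Moran process started from any single mutant is absorbed after $\Theta(nD)$ steps in expectation.
\end{corollary}

The known bounds are $o(n^{3+\epsilon})$ for all graphs~\cite{GLR}, and $O(n^2)$ and $O(n\log n/\phi)$ for regular graphs of bounded degree and conductance $\phi$~\cite{DGRS}.
On two square tori joined by a few edges, none of these is below $n^2$, whereas Corollary~\ref{cor:moran} gives $\Theta(n^{3/2})$.

Next we locate the front.
Here we assume that the rule is \emph{attractive}, i.e., extra mutants never harm the mutation.
We assume no symmetry of the graph.

\begin{theorem}
\label{thm:front}
Consider an attractive selective rule on an infinite connected graph of polynomial growth.
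There is a deterministic function $T(x,y)=\Theta(\dist(x,y))$ that satisfies the triangle inequality and has the following property.
Let $M_0=\{x\}$ and $\BB(t)=\{y\colon T(x,y)\leq t\}$.
Almost surely, if the mutation survives then for all large $t$,
\[
    \BB\big(t-\sqrt t\ln^2t\big)\subseteq M_t\subseteq\BB\big(t+\sqrt t\ln^2t\big).
\]
\end{theorem}

Finally, let $\CC$ be the infinite cluster of bond percolation on $\ZZ^d$ with parameter $p$.
A rule on $\CC$ is \emph{stationary} if its rates are measurable functions of $\CC$ that commute with translations, and its parameters are not random.

\begin{theorem}
\label{thm:shape}
Let $d\geq2$ and $p_c<p\leq1$.
Consider a stationary attractive selective rule on $\CC$, such as the biased voter model with any $r>1$.
There is a deterministic compact convex set $\KK\subset\RR^d$, with $0$ in its interior, for which the following holds almost surely.
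If $0\in\CC$ and the mutation started from $\{0\}$ survives, then for every $\epsilon\in(0,1)$ and all large $t$,
\[
    \CC\cap(1-\epsilon)t\KK\subseteq M_t\subseteq(1+\epsilon)t\KK.
\]
\end{theorem}

The proofs use neither duality nor a block construction.
The main tool is a Lyapunov function for the takeover of a given vertex, which is a sum of exponential potentials, one for each distance from the vertex.
A weighted isoperimetric inequality shows that this sum contracts at a constant rate, however irregular the set of mutants is.

\subsection{Other Related Work}

Weighted counts of mutants are a familiar tool.
D\'iaz et al.~\cite{DGMRSS} analyzed the Moran process through the sum of the inverse degrees of the mutants.
Giakkoupis~\cite{Gia} showed that a decreasing exponential of this sum is a supermartingale, and deduced a lower bound on the fixation probability.
Our Lemma~\ref{lem:drift} is a quantitative form of that inequality, with spatial weights and for general rules.
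Weights that decay geometrically with distance were used by Pemantle~\cite{Pem} for the contact process.
Louidor, Tessler, and Vandenberg-Rodes~\cite{LTV} adapted them to the biased voter model on regular trees.
They observed that this gives a short proof of eventual takeover on $\ZZ^d$, though not of a shape theorem.

Garet and Marchand~\cite{GM} proved a shape theorem for the contact process in a random environment, and Deshayes and Siest~\cite{DS} proved one for a general class of growth models.
Both works assume conditions that guarantee linear growth.
As in~\cite{GM}, we replace hitting times by times that are better suited to restarting the process.
Our concentration bound uses the martingale method that Kesten~\cite{Kes} developed for first-passage percolation.
Linear spreading in other non-monotone population models is studied in~\cite{BCC}.

A different kind of disorder arises if the mutation is harmful at some vertices, as in the one-dimensional model of Ferreira~\cite{Fer}.
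Our results do not cover that setting.

\paragraph{Road-map:}
Sec.~\ref{sec:prelims} defines selective rules and constructs the process.
Theorem~\ref{thm:linear} and Corollary~\ref{cor:moran} are proved in Sec.~\ref{sec:linear}, Theorem~\ref{thm:front} in Sec.~\ref{sec:front}, and Theorem~\ref{thm:shape} in Sec.~\ref{sec:shape}.
Sec.~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G=(V,E)$ is a connected graph with at least three vertices and growth bound $f$.
All degrees are at most $\Delta=f(1)$.
For $S\subseteq V$, let $B(S,k)=\bigcup_{v\in S}B(v,k)$.

A state of the process is the set $S\subseteq V$ of mutants.
An edge is \emph{discordant} if exactly one of its endpoints is in $S$, and a vertex is \emph{active} if it belongs to a discordant edge.
By $S^v$ we denote the state obtained by flipping the type of $v$.
A \emph{rule} specifies the rate $\lambda_v(S)$ of this flip.
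Its generator is
\[
    \LL F(S)=\sum_{v}\lambda_v(S)\big(F(S^v)-F(S)\big).
\]
The rule is \emph{selective}, with parameters $\mu\in(0,1]$, $\Lambda\geq1$, and $\rho\in\{1,2,\ldots\}$, if the following hold.
\begin{enumerate}
\item[(R1)] The rate $\lambda_v(S)$ depends only on $S\cap B(v,\rho)$.
It lies in $[\mu,\Lambda]$ if $v$ is active, and is $0$ otherwise.
\item[(R2)] There are weights $m\colon V\to[\mu,1]$ and $c\colon E\to(0,1]$ such that the \emph{advantage}
\[
    \adv_v(S)=\begin{cases}\lambda_v(S)-q_v(S),&v\notin S,\\ q_v(S)-\lambda_v(S),&v\in S,\end{cases}
    \qquad\text{where}\quad
    q_v(S)=\sum_{u\colon uv\text{ discordant}}\frac{c(uv)}{m(v)},
\]
is non-negative for all $v$ and $S$.
\item[(R3)] For every state $S$ and active vertex $u$, there is a sequence of at most $\rho$ flips that leads to a state $S'$ with $\adv_z(S')\geq\mu$ for some $z\in B(u,\rho)$.
Each flip is of a vertex in $B(u,\rho)$ that is active at that moment.
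\end{enumerate}
The rule is \emph{attractive} if, whenever $S\subseteq S'$, we have $\lambda_v(S)\leq\lambda_v(S')$ for $v\notin S'$ and $\lambda_v(S)\geq\lambda_v(S')$ for $v\in S$.

Constants, including those hidden in asymptotic notation, depend only on $f,\mu,\Lambda,\rho$, and in Sec.~\ref{sec:shape} also on $p$.
The value of $C$ may change from line to line.

\subsection{Examples}

Let $\varphi_u$ be $r$ if $u$ is a mutant and $1$ otherwise.
In the standard rules, $u$ replaces its neighbor $v$ at a rate $\omega(u,v)$, and $\lambda_v(S)$ is the sum of these rates over the discordant edges $uv$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Rule & $\omega(u,v)$ & $m(v)$ & $c(uv)$\\ \hline
1. Biased voter & $\varphi_u$ & $1$ & $1$\\
2. Birth--death (Moran) & $\varphi_u/\deg_u$ & $1/\deg_v$ & $1/(\deg_u\deg_v)$\\
3. Death--birth & $\varphi_v^{-1}/\deg_v$ & $\deg_v/\Delta$ & $1/\Delta$\\
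4. death--Birth & $\varphi_u/\sum_{y\sim v}\varphi_y$ & $\deg_v/\Delta$ & $1/\Delta$\\
5. birth--Death & $\varphi_v^{-1}/\sum_{y\sim u}\varphi_y^{-1}$ & $1/\deg_v$ & $1/(\deg_u\deg_v)$
\end{tabular}
\end{center}
Only finitely many local configurations occur, so all positive rates and advantages are bounded away from $0$ in terms of $r$ and $\Delta$.
On a discordant edge, $\omega(u,v)\geq c(uv)/m(v)$ if $u$ is the mutant, and the reverse inequality holds if $u$ is the resident.
This gives (R1) and (R2).

For rules 1--3, one of these two inequalities is strict, so (R3) holds with no flips.
For rules 4 and 5, suppose that a vertex $v$ has neighbors of both types.
Then the advantage is positive at $v$ (rule 4) or at a neighbor of $v$ (rule 5).
Every discordant edge has an endpoint $v$ with a further neighbor $y$.
Either $v$ already has neighbors of both types, or $y$ is active and flipping it has this effect.
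Thus all five rules are selective with $\rho=2$.
Rules 1--4 are attractive, while rule 5 in general is not.

Selection may also be confined to a set of marked edges, provided that every vertex is within bounded distance of one.
Indeed, flipping the common endpoint of two edges changes the status of both, so discordance can be moved along a path to a marked edge.

The model of~\cite{BLZ} is of this kind.
There are $N$ vertices at each site of the infinite cluster of site percolation, and two vertices are adjacent if their sites are equal or adjacent.
Let $\xi$ be the fraction of mutants at the site of $v$, and $\xi'$ the fraction at the adjacent sites.
At rate 1, $v$ is resampled and becomes a mutant with probability
\[
    \frac{\alpha_1\xi+\beta_1\xi'}{\alpha_1\xi+\beta_1\xi'+\alpha_2(1-\xi)+\beta_2(1-\xi')}.
\]
Assume $\alpha_1\geq\alpha_2>0$ and $\beta_1\geq\beta_2>0$, with $(\alpha_1,\beta_1)\neq(\alpha_2,\beta_2)$.
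Lowering $(\alpha_1,\beta_1)$ to $(\alpha_2,\beta_2)$ gives rates of the form $q_v$, with $m(v)$ equal to the degree of the site of $v$ divided by $2d$.
So (R2) holds.
A discordant edge between two different sites gives a positive advantage at its resident endpoint if $\beta_1>\beta_2$, and at its mutant endpoint if $\alpha_1>\alpha_2$.
So (R3) holds as well.

\subsection{Graphical Construction}

Give each vertex an independent Poisson clock of rate $2\Lambda$, and each ring an independent uniform mark in $(0,1)$.
After a ring at $v$ in state $S$, vertex $v$ is a mutant if and only if the mark is at most
\[
    p_v(S)=\begin{cases}\lambda_v(S)/(2\Lambda),&v\notin S,\\ 1-\lambda_v(S)/(2\Lambda),&v\in S.\end{cases}
\]
Let $\FF_t$ be generated by the rings and marks up to time $t$.
If the rule is attractive then $p_v$ is increasing in $S$, so copies of the process that use the same clocks preserve inclusion.

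A \emph{chain} of $k\geq0$ steps in a time interval is a sequence $v_0,\ldots,v_k$ with $\dist(v_{i-1},v_i)\leq\rho$, together with rings at $v_1,\ldots,v_k$ at increasing times in the interval.
We then say that $v_0$ \emph{influences} $v_k$.
Let $\Lambda_1=2\Lambda f(\rho)$.
In an interval of length $t$, the expected number of $k$-step chains with a given first vertex, or a given last vertex, is at most $(\Lambda_1t)^k/k!\leq e^{e\Lambda_1t-k}$.
Hence, for $\Gamma=\rho\lceil e\Lambda_1+1\rceil$,
\begin{equation}
\label{eq:cone}
    \Pr[u\text{ influences a vertex outside }B(u,\Gamma t)\text{ in a given interval of length }t]\leq e^{-t},
\end{equation}
and the same holds with ``is influenced by'' in place of ``influences.''
Moreover, suppose that $w\colon V\to(0,1]$ changes by a factor of at most 2 along each edge.
Summing over chains gives
\begin{equation}
\label{eq:spread}
    \Exp\sum_{v\colon u\text{ influences }v\text{ in }(0,1]}w(v)\leq\mu A\,w(u),
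    \qquad\text{where } A=\mu^{-1}\exp(2^\rho\Lambda_1).
\end{equation}

The next facts follow by tracing flips backwards through an interval $(s,t]$ and using (R1).
\begin{enumerate}
\item[(I1)] If two copies differ only at $u$ at time $s$, then at time $t$ they differ only at vertices that $u$ influences.
\item[(I2)] A vertex of a given type at time $t$ is influenced by a vertex that had this type at time $s$.
\item[(I3)] If $v$ is active at time $t$, then $v$ or a neighbor of $v$ is influenced by a vertex active at time $s$.
\end{enumerate}
For (I3), note that a vertex inactive at time $s$ stays inactive until one of its neighbors flips.

Lastly, the process is Feller, and every continuous $F$ with $\sum_v\sup_S|F(S^v)-F(S)|<\infty$ is in the domain of $\LL$~\cite[Theorem~I.3.9]{Lig}.
We apply $\LL$ only to such functions.

\section{Linear Spreading}
\label{sec:linear}

The process \emph{pinned} at $x$ starts from a set containing $x$ and ignores the rings at $x$, so that $x$ is a mutant forever.
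All our results rest on the next lemma.
It says that if mutants persist for a while within distance $L$ of a vertex, then they take it over for good in time $O(L)$.

\begin{lemma}
\label{lem:takeover}
There is a constant $\beta\in(0,1]$ such that for every initial state, vertex $z$, integer $L\geq0$, and all $s\in[0,\infty]$ and $t\geq0$,
\[
    \Pr\big[M_{s'}\cap B(z,L)\neq\emptyset\text{ for all }s'\leq s,\text{ and } z\notin M_{t'}\text{ for some }t'\geq t\big]
    \leq C\big(e^{-\beta s}+2^Le^{-\beta t}\big).
\]
For an attractive rule, the same bound holds for the process pinned at any vertex.
\end{lemma}

Its proof has two ingredients.
For a summable weight function $w\colon V\to(0,1]$, define the \emph{volume}, the \emph{boundary}, and the \emph{smoothed volume} of $S$ by
\[
    H(S)=\sum_{v\in S}m(v)w(v),\qquad
    \partial(S)=\sum_{v\text{ active in }S}w(v),\qquad
    \bar H(S)=\int_0^1\Exp[H(M_t)\mid M_0=S]\,dt.
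\]
If $w$ varies slowly, an exponential of the smoothed volume decays at a rate proportional to the boundary.

\begin{lemma}
\label{lem:drift}
There are constants $\theta\in(1,2]$, $a\in(0,1/A]$, and $\kappa\in(0,1]$ with the following property.
If $w$ is summable and changes by a factor of at most $\theta$ along each edge, then for all $S$,
\begin{equation}
\label{eq:compare}
    \frac{H(S)}A\leq\bar H(S)\leq A\,H(S),\qquad
    \frac{H(V\setminus S)}A\leq H(V)-\bar H(S)\leq A\,H(V\setminus S),
\end{equation}
and the function $F=e^{-a\bar H}$ satisfies $\LL F(S)\leq-\kappa\,\partial(S)F(S)$.
\end{lemma}

We use one weight function for each \emph{level} $\ell=0,1,\ldots$ around the target $z$, namely
\[
    w_\ell(v)=\min\big\{1,\theta^{\ell-\dist(z,v)}\big\}.
\]
Let $H_\ell,\partial_\ell,\bar H_\ell,F_\ell$ be the corresponding functions.
Since $f$ is subexponential, the constant
\[
    K=\sum_{k\geq0}f(k)\theta^{-k}\geq1
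\]
is finite, and $\sum_vw_\ell(v)\leq\theta^\ell K$.
The second ingredient is an isoperimetric inequality for these weights.

\begin{lemma}
\label{lem:iso}
For all $z$, $\ell$, and $S$, we have $\partial_\ell(S)\geq K^{-1}\min\{1,\,H_\ell(S),\,H_\ell(V\setminus S)\}$.
\end{lemma}

Informally, the two lemmas combine as follows.
At every level that the mutants have reached, $F_\ell$ approaches its minimum at a constant rate.
Levels closer to $z$ may make almost no progress.
We give level $\ell$ the coefficient $2^\ell$, so that all of these together are comparable to the lowest level that has been reached.
The sum over the levels up to $L$ then starts at $O(2^L)$ and contracts at a constant rate.
It is bounded below whenever $z$ is a resident, so $z$ is taken over in time $O(L)$.

\subsection{Proof of Theorem~\ref{thm:linear} (Assuming Lemmas~\ref{lem:takeover} and~\ref{lem:drift})}

(a): Take $z=x$.
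By Lemma~\ref{lem:drift}, $F_0(M_t)$ is a non-negative supermartingale, and $F_0(\emptyset)=1$.
So the extinction probability is at most $F_0(\{x\})\leq e^{-a\mu/A}<1$.

(b): Let $\alpha=\beta/(2\Gamma+4)$.
For an integer $k\geq1$, let $\EE_k$ be the event that $M_k\neq\emptyset$ and $B(x,\alpha(k+1))\not\subseteq M_s$ for some $s\geq k$.
By~\eqref{eq:cone} and (I2), with probability at least $1-e^{-\alpha k}$ all mutants stay in $B(x,\Gamma\alpha k)$ until time $\alpha k$.
For every $z\in B(x,\alpha(k+1))$, this ball lies in $B(z,L)$, where $L=\lfloor\beta k/2\rfloor$.
Also, $M_k\neq\emptyset$ implies that mutants exist at all earlier times.
We apply Lemma~\ref{lem:takeover} with $s=\alpha k$ and $t=k$, and take a union bound over $z$:
\[
    \Pr[\EE_k]\leq e^{-\alpha k}+Cf(2\alpha k)\big(e^{-\alpha\beta k}+e^{-\beta k/2}\big)=O\big(e^{-\alpha\beta k/2}\big).
\]
We may assume $t\geq1$.
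Suppose that $M_t\neq\emptyset$ and that no $\EE_k$ with $k\geq\lfloor t\rfloor$ occurs.
The case $k=\lfloor t\rfloor$ shows that $x\in M_s$ for all $s\geq\lfloor t\rfloor$, so the mutation never dies out.
For any $s\geq t$, the case $k=\lfloor s\rfloor$ then gives $B(x,\alpha s)\subseteq M_s$.
Summing $\Pr[\EE_k]$ over $k\geq\lfloor t\rfloor$ proves (b).

(c): Fix $z$ and $s<\infty$.
Suppose that some vertex $v$ is a mutant at time $s$.
By (I2), at every earlier time there is a mutant among the finitely many vertices that influence $v$ in $(0,s]$.
So, for some $L$, the mutants meet $B(z,L)$ throughout $[0,s]$.
Let $t\to\infty$ and then $L\to\infty$ in Lemma~\ref{lem:takeover}.
This shows that, with probability at most $Ce^{-\beta s}$, the mutation survives and $z$ is a resident at arbitrarily large times.
As $s$ is arbitrary, the probability is $0$.
Finally, if $M_0$ is infinite then at any finite time some initial mutant has not yet had a ring.
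\qed

\begin{proof}[Proof of Corollary~\ref{cor:moran}]
Let each vertex reproduce at a rate equal to its fitness.
This is rule 2, and its reproduction events are the steps of the Moran process.
Their total rate is always between $n$ and $rn$, so it suffices to show that the expected absorption time of rule 2 is $\Theta(D)$.

For $t\geq D/\alpha$, Theorem~\ref{thm:linear}(b) shows that the process is not yet absorbed with probability at most $Ce^{-\gamma t}$.
This gives the upper bound.
For the lower bound, some vertex is at distance at least $D/2$ from the initial mutant.
By~\eqref{eq:cone}, fixation occurs by time $t=D/(4\Gamma)$ with probability at most $e^{-t}$.
By Theorem~\ref{thm:linear}(a), it occurs later with probability at least $\gamma-e^{-t}$, which is at least $\gamma/2$ for large $D$.
For bounded $D$, the first flip already takes expected time at least $1/(\Lambda\Delta)$.
\end{proof}

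\subsection{Proof of Lemma~\ref{lem:drift}: Drift of the Smoothed Volume}

Let $M_0=S$ and $t\leq1$.
A vertex has no ring in $(0,1]$ with probability $e^{-2\Lambda}\geq1/A$, which gives the lower bounds in~\eqref{eq:compare}.
The upper bounds follow from (I2), \eqref{eq:spread}, and $\mu\leq m\leq1$.
In the same way, (I1) and (I3) give
\begin{equation}
\label{eq:lip}
    |\bar H(S^v)-\bar H(S)|\leq A\,w(v),
    \qquad
    \Exp[\partial(M_t)]\leq3\Delta A\,\partial(S).
\end{equation}

By (R2),
\begin{equation}
\label{eq:LH}
\begin{split}
    \LL H(S)
    &=\sum_{uv\in E\colon u\in S,\,v\notin S}c(uv)\big(w(v)-w(u)\big)+\sum_vm(v)w(v)\adv_v(S)\\
    &\geq-(\theta-1)\Delta\,\partial(S)+\mu\sum_vw(v)\adv_v(S).
\end{split}
\end{equation}
The last sum may vanish in a given state.
We show that it is of order $\partial(S)$ shortly afterwards, which is the purpose of the smoothing.

For each vertex $u$ active in $S$, fix a sequence of flips and a vertex $z(u)$ as in (R3).
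Consider the event that the rings in $B(u,2\rho)$ during $(0,1]$ all occur before time $1/2$, and are exactly the prescribed flips, in order.
By (R1), its probability is at least
\[
    p_0=e^{-2\Lambda f(2\rho)}(\mu/2)^\rho/\rho!.
\]
The advantage at $z(u)$ depends only on the types in $B(u,2\rho)$.
Hence $\Exp[\adv_{z(u)}(M_t)]\geq\mu p_0$ for $t\in[1/2,1]$.
Each vertex equals $z(u)$ for at most $f(\rho)$ vertices $u$, and $w(z(u))\geq2^{-\rho}w(u)$.
Therefore, for these $t$,
\begin{equation}
\label{eq:gain}
    \Exp\sum_vw(v)\adv_v(M_t)\geq b\,\partial(S),\qquad\text{where } b=\frac{\mu p_0}{2^\rho f(\rho)}.
\end{equation}

Neither $A$ nor $b$ depends on $\theta$, so we can set $\theta=1+\mu b/(12\Delta^2A)$.
From~\eqref{eq:lip}--\eqref{eq:gain} and the non-negativity of the advantages,
\[
    \LL\bar H(S)=\int_0^1\Exp[\LL H(M_t)]\,dt
    \geq\Big(\frac{\mu b}2-3(\theta-1)\Delta^2A\Big)\partial(S)=\frac{\mu b}4\,\partial(S).
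\]
Let $a=\mu b/(8\Lambda A^2)$.
We use $e^{-y}\leq1-y+y^2$ for $|y|\leq1$, the first bound in~\eqref{eq:lip}, and $w^2\leq w$:
\[
    \frac{\LL F(S)}{F(S)}\leq-a\,\LL\bar H(S)+a^2\Lambda A^2\,\partial(S)\leq-\frac{a\mu b}8\,\partial(S).
\]
This proves the lemma with $\kappa=a\mu b/8$.
\qed

\subsection{Proof of Lemma~\ref{lem:iso}: Weighted Isoperimetry}

Let $U$ be the one of $S$ and $V\setminus S$ that does not contain $z$.
For each $v\in U$, choose a shortest path from $v$ to $z$, and let $\pi(v)$ be its last vertex in $U$.
This vertex is active.
If some $\pi(v)$ lies in $B(z,\ell)$, then $\partial_\ell(S)\geq1$.
Otherwise, $w_\ell(v)=\theta^{-\dist(v,\pi(v))}w_\ell(\pi(v))$ for all $v\in U$, and so
\[
    H_\ell(U)\leq\sum_{u\text{ active}}w_\ell(u)\sum_{v\in V}\theta^{-\dist(u,v)}\leq K\,\partial_\ell(S).
\]
In both cases the claimed bound holds.
\qed

\subsection{Proof of Lemma~\ref{lem:takeover}: Takeover of a Given Vertex}

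Define
\[
    \Phi_\ell(S)=F_\ell(S)-F_\ell(V)=F_\ell(S)\Big(1-e^{-a(H_\ell(V)-\bar H_\ell(S))}\Big),
    \qquad
    Z(S)=\sum_{\ell=0}^L2^\ell\,\Phi_\ell(S).
\]
Let $\eta=e^{-K}(1-e^{-a\mu/A})$.
From~\eqref{eq:compare} and $aA\leq1$ we obtain
\begin{gather}
\label{eq:phiup}
    0\leq\Phi_\ell(S)\leq F_\ell(S)\min\{1,H_\ell(V\setminus S)\}\leq1,\\
\label{eq:philow}
    \Phi_\ell(S)\geq\eta,\qquad\text{if } z\notin S\text{ and }H_\ell(S)\leq K.
\end{gather}
By Lemma~\ref{lem:drift}, $\LL\Phi_\ell\leq0$ in every state.
If $H_\ell(S)\geq\mu/2$, then Lemmas~\ref{lem:drift} and~\ref{lem:iso} and~\eqref{eq:phiup} give
\begin{equation}
\label{eq:level}
    \LL\Phi_\ell(S)\leq-\frac{\kappa\mu}{2K}\,F_\ell(S)\min\{1,H_\ell(V\setminus S)\}\leq-\frac{\kappa\mu}{2K}\,\Phi_\ell(S).
\end{equation}

\begin{claim}
\label{clm:contract}
Let $\beta=\kappa\mu\eta/(4K)$.
If $H_L(S)\geq\mu/2$, then $\LL\Phi_L(S)\leq-\beta\Phi_L(S)$ and $\LL Z(S)\leq-\beta Z(S)$.
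\end{claim}

\begin{proof}
The first inequality follows from~\eqref{eq:level}.
For the second, let $j\leq L$ be the lowest level with $H_j(S)\geq\mu/2$.
Since $H_\ell(S)$ is non-decreasing in $\ell$, inequality~\eqref{eq:level} applies to all $\ell\geq j$.
So it suffices to show that
\[
    Z(S)\leq\frac2\eta\sum_{\ell=j}^L2^\ell\,\Phi_\ell(S).
\]
This is clear for $j=0$.
If $j\geq1$, then $H_0(S)<\mu/2$, and thus $z\notin S$.
Also $H_j(S)\leq\theta H_{j-1}(S)\leq1\leq K$.
By~\eqref{eq:philow}, $\sum_{\ell<j}2^\ell\Phi_\ell(S)\leq2^j\leq2^j\Phi_j(S)/\eta$, and the bound follows.
\end{proof}

Let $\zeta=\inf\{t'\colon H_L(M_{t'})<\mu/2\}$.
By Claim~\ref{clm:contract}, the processes $e^{\beta t'}\Phi_L(M_{t'})$ and $e^{\beta t'}Z(M_{t'})$, stopped at $\zeta$, are non-negative supermartingales.
Their initial values are at most $1$ and $2^{L+1}$, respectively.
Suppose that the event in the lemma occurs.

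If $\zeta<\infty$, then $H_L(M_\zeta)\leq\mu/2$ by right-continuity, so $M_\zeta$ does not meet $B(z,L)$.
It follows that $\zeta>s$, and that $\Phi_L(M_\zeta)\geq\eta$ by~\eqref{eq:philow}.
So the first supermartingale reaches $\eta e^{\beta s}$.

If $\zeta=\infty$, consider a time $t'\geq t$ with $z\notin M_{t'}$.
Since $H_0\leq K$ in every state, \eqref{eq:philow} gives $Z(M_{t'})\geq\Phi_0(M_{t'})\geq\eta$.
So the second supermartingale reaches $\eta e^{\beta t}$.

By the maximal inequality, the two cases have total probability at most $\eta^{-1}(e^{-\beta s}+2^{L+1}e^{-\beta t})$.

For the pinned process we use the same functions $\Phi_\ell$.
If the rule is attractive, then $\bar H_\ell$ is increasing and $\Phi_\ell$ is decreasing.
Pinning $x$ removes from $\LL\Phi_\ell(S)$ the non-negative term $\lambda_x(S)(\Phi_\ell(S\setminus\{x\})-\Phi_\ell(S))$.
Hence Claim~\ref{clm:contract} remains valid, and so does the rest of the proof.
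\qed

\subsection{The Growth Condition}
\label{sec:tight}

A standard first-moment argument shows that no exponential growth bound can replace our assumption.
Replace each edge of the 3-regular tree by a path of length $j$.
The resulting graph has $f(k)=O(2^{k/j})$.
It is non-amenable, so the bottom $\lambda_0$ of the spectrum of its Laplacian is positive.
For the biased voter model started from $\{x\}$, the function $P_t(v)=\Pr[v\in M_t]$ satisfies
\[
    \frac{d}{dt}P_t(v)\leq\sum_{u\sim v}\big(P_t(u)-P_t(v)\big)+(r-1)\sum_{u\sim v}P_t(u).
\]
Multiplying by $P_t(v)$ and summing over $v$ gives $\|P_t\|_2\leq e^{-(\lambda_0-3(r-1))t}$.
For $1<r<1+\lambda_0/3$, the mutation thus survives with probability $1-1/r$, while $\Pr[x\in M_t]\to0$.
So Theorem~\ref{thm:linear}(b) and (c) fail on this graph.

\section{Fluctuations of the Front}
\label{sec:front}

In this section the rule is attractive, $G$ is infinite, and $f(k)=O((k+1)^d)$.
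Let $N^x_t$ be the process pinned at $x$ and started from $\{x\}$.
Define
\[
    \tau(x,y)=\inf\{t\colon y\in N^x_t\},\qquad
    \sigma(x,y)=\sup\{t\colon y\notin N^x_t\},\qquad
    T(x,y)=\Exp[\sigma(x,y)],
\]
where $\sup\emptyset=0$.
Lemma~\ref{lem:takeover}, with $L=\dist(x,y)$ and $s=\infty$, gives
\begin{equation}
\label{eq:tail}
    \Pr[\sigma(x,y)>t]\leq C\,2^{\dist(x,y)}e^{-\beta t}.
\end{equation}
We use the following consequence of attractiveness.
\begin{enumerate}
\item[(I4)] Suppose that $y$ is a mutant at all times from $s$ on, in a copy of the process that is either pinned or not.
Then from time $s$ on, this copy contains the process that is pinned at $y$, starts from $\{y\}$ at time $s$, and uses the same clocks.
\end{enumerate}

The first lemma shows that $T$ behaves like a distance.

\begin{lemma}
\label{lem:metric}
For all $x,y,z$, we have $T(x,y)=\Theta(\dist(x,y))$ and $T(x,z)\leq T(x,y)+T(y,z)$.
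\end{lemma}

The second shows that both the first arrival of a mutant at $y$ and the last departure of a resident from $y$ occur close to time $T(x,y)$.

\begin{lemma}
\label{lem:conc}
Let $n=\dist(x,y)\geq2$.
With probability $1-O(n^{-d-2})$, both $\tau(x,y)$ and $\sigma(x,y)$ differ from $T(x,y)$ by $O(\sqrt n\ln^{3/2}n)$.
\end{lemma}

The reason is that, by Lemma~\ref{lem:takeover}, every mutant is surrounded by permanent mutants within time $O(\ln n)$.
What happens in one unit of time can therefore advance or delay the front by only $O(\ln n)$, and Azuma's inequality applies.

\subsection{Proof of Theorem~\ref{thm:front} (Assuming Lemmas~\ref{lem:metric} and~\ref{lem:conc})}

Let $\psi(t)=\sqrt t\ln^2t$.
There are $O(n^d)$ vertices at distance $n$ from $x$.
By the Borel--Cantelli lemma, the conclusion of Lemma~\ref{lem:conc} almost surely holds for all but finitely many $y$.
The remaining $y$ have $\sigma(x,y)<\infty$ by~\eqref{eq:tail}.
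Since $T(x,y)=\Theta(n)$, it follows that almost surely, for all large $t$,
\begin{equation}
\label{eq:pinnedball}
    \BB\big(t-\psi(t)/2\big)\subseteq N^x_t\subseteq\BB\big(t+\psi(t)\big).
\end{equation}
As $M_t\subseteq N^x_t$, this gives the outer inclusion of the theorem.

Almost surely, \eqref{eq:pinnedball} also holds for each of the pinned processes started at the times $k=1,2,\ldots$, with time measured from $k$.
If the mutation survives, then by Theorem~\ref{thm:linear}(c) there is a $k$ such that $x$ is a mutant from time $k$ on.
By (I4), for all large $t$,
\[
    M_t\supseteq\BB\big(t-k-\psi(t-k)/2\big)\supseteq\BB\big(t-\psi(t)\big).
\]
This is the inner inclusion.
\qed

\subsection{Proof of Lemma~\ref{lem:metric}: The Triangle Inequality}

We may assume $n=\dist(x,y)\geq1$.
Integrating~\eqref{eq:tail} gives $T(x,y)=O(n)$.
By~\eqref{eq:cone}, $y$ is still a resident at time $n/(2\Gamma)$ with probability at least $1-e^{-1/(2\Gamma)}$, so $T(x,y)=\Omega(n)$.

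Call a ring \emph{low} if its mark is at most $1/2$, and \emph{high} otherwise.
A low ring never removes a mutant, and a high ring never creates one.
By attractiveness, adding a low ring can only enlarge all later states, and adding a high ring can only shrink them.
We use the Harris inequality for Poisson processes~\cite[Theorem~20.4]{LP}: two square-integrable functions that both increase with the low rings and decrease with the high rings are non-negatively correlated.

Let $s_j$ be the $j$-th time at which $y$ turns into a mutant in $N^x$.
Let $\EE_j$ be the event that $s_j<\infty$ and $y$ remains a mutant ever after.
Almost surely exactly one $\EE_j$ occurs, and then $\sigma(x,y)=s_j$.
Let $\sigma_j$ be the value of $\sigma(y,z)$ computed from the rings after time $s_j$.
By (I4), $\sigma(x,z)\leq s_j+\sigma_j$ on $\EE_j$.

Given $\FF_{s_j}$, with $s_j<\infty$, the later rings form a fresh Poisson process.
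The Harris inequality applies to $\one_{\EE_j}$ and $-\sigma_j$, and gives
\[
    \Exp[\sigma_j\one_{\EE_j}\mid\FF_{s_j}]\leq T(y,z)\Pr[\EE_j\mid\FF_{s_j}].
\]
Hence $T(x,z)\leq\sum_j\Exp[(s_j+\sigma_j)\one_{\EE_j}]\leq T(x,y)+T(y,z)$.
\qed

\subsection{Proof of Lemma~\ref{lem:conc}: Concentration of the Takeover Time}

We omit $x$ and $y$ from the notation.
Let
\[
    \ell=\lceil(2d+8)\beta^{-1}\ln n\rceil,\qquad
    R=\Gamma(\ell+1),\qquad
    t_0=\ell+\lceil2R/\beta\rceil,\qquad
    t_1=\lceil2n/\beta\rceil.
\]
The first three quantities are $O(\ln n)$.
By~\eqref{eq:tail}, both $\Pr[\sigma>t_1]$ and $\Exp[(\sigma-t_1)^+]$ are $O(e^{-n})$.
Let $\EE$ be the event that the following hold:
\begin{enumerate}
\item[(E1)] $N_{k+1}\subseteq B(N_k,R)$ for all integers $0\leq k<t_1$;
\item[(E2)] $B(N_s,R)\subseteq N_t$ for all $s\leq t_1$ and $t\geq s+t_0$.
\end{enumerate}

\begin{claim}
\label{clm:solid}
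$\Pr[\EE]=1-O(n^{-d-7})$.
\end{claim}

\begin{proof}
For a vertex $z$ and an integer $k\geq0$, call the pair $(z,k)$ \emph{good} if it has two properties:
(i)~all vertices that influence $z$ in $(k,k+\ell+1]$ lie in $B(z,R)$; and
(ii)~if $N_s$ meets $B(z,2R)$ for all $s\in[k,k+\ell]$, then $z\in N_t$ for all $t\geq k+t_0$.
By~\eqref{eq:cone}, and by Lemma~\ref{lem:takeover} applied at time $k$, a pair fails to be good with probability at most
\[
    e^{-\ell}+C\big(e^{-\beta\ell}+2^{2R}e^{-\beta t_0}\big)=O(n^{-2d-8}).
\]
There are $O(n^{d+1})$ pairs with $z\in B(x,\Gamma t_1+R)$ and $k\leq t_1$.
So, with probability $1-O(n^{-d-7})$, all these pairs are good and $N_s\subseteq B(x,\Gamma t_1)$ for all $s\leq t_1$.
Assume this is the case.
Then (E1) follows from (i) and (I2), which also holds for the pinned process.

For (E2), let $s\leq t_1$, $v\in N_s$, and $z\in B(v,R)$.
Let $k=\max\{0,\lfloor s\rfloor-\ell\}$.
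By (I2) and property~(i) of $(v,k)$, the mutants meet $B(v,R)\subseteq B(z,2R)$ throughout $[k,s]$.
If $k\geq1$, this interval contains $[k,k+\ell]$.
If $k=0$, then $B(z,2R)$ contains $x$, which is always a mutant.
In both cases, property~(ii) of $(z,k)$ gives $z\in N_t$ for all $t\geq k+t_0$, and $k\leq s$.
\end{proof}

It is convenient to work with the total time for which $y$ is a resident,
\[
    W=\int_0^\infty\one\{y\notin N_t\}\,dt.
\]
We always have $\tau\leq W\leq\sigma$.
On $\EE\cap\{\sigma\leq t_1\}$, (E2) gives $\sigma\leq\tau+t_0$.
Consequently,
\[
    0\leq T-\Exp[W]\leq t_0+t_1\Pr[\EE^c\cup\{\sigma>t_1\}]+\Exp[(\sigma-t_1)^+]=O(\ln n).
\]
So it suffices to show that $|W-\Exp[W]|=O(\sqrt n\ln^{3/2}n)$ with probability $1-O(n^{-d-2})$.

For a set $S\ni x$, let $h(S)$ be the expectation of $W$ when the pinned process starts from $S$.
This function is decreasing, and $0\leq h\leq T$.
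Consider the martingale
\[
    X_k=\Exp[W\mid\FF_k]=\int_0^k\one\{y\notin N_t\}\,dt+h(N_k),
\]
and its differences $Y_k=X_{k+1}-X_k$.
We always have $|Y_k|\leq T+1$.

Fix $k<t_1$.
Let $S=B(N_k,R)$ and $\epsilon_j=\Pr[\EE^c\mid\FF_j]$.
For $j\in\{k,k+1\}$, (E2) shows that $N_{j+t_0}\supseteq S$ on $\EE$.
Thus
\[
    h(N_j)\leq t_0+\Exp[h(N_{j+t_0})\mid\FF_j]\leq t_0+h(S)+T\epsilon_j.
\]
On $\EE$ we also have $N_j\subseteq S$ by (E1), and thus $h(N_j)\geq h(S)$.
It follows that $|Y_k|\leq t_0+2$ whenever $\EE$ occurs and $\epsilon_k,\epsilon_{k+1}\leq1/T$.
By Markov's inequality and Claim~\ref{clm:solid},
\[
    \Pr[|Y_k|>t_0+2]\leq(1+2T)\Pr[\EE^c]=O(n^{-d-6}).
\]

Let $Y_k'$ be $Y_k\one\{|Y_k|\leq t_0+2\}$ minus its conditional expectation given $\FF_k$.
These are martingale differences bounded by $2(t_0+2)$.
By Azuma's inequality,
\[
    \Pr\Big[\Big|\sum_{k<t_1}Y_k'\Big|>(t_0+2)\sqrt{8(d+2)t_1\ln n}\Big]\leq2n^{-d-2}.
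\]
The remaining error satisfies
\[
    \Exp\Big|W-\Exp[W]-\sum_{k<t_1}Y_k'\Big|
    \leq2\Exp[(\sigma-t_1)^+]+2(T+1)\sum_{k<t_1}\Pr[|Y_k|>t_0+2]=O(n^{-d-4}).
\]
So it exceeds 1 with probability $O(n^{-d-4})$.
Since $t_0=O(\ln n)$ and $t_1=O(n)$, the lemma follows.
\qed

\section{Shape Theorem on Percolation Clusters}
\label{sec:shape}

The cluster $\CC$ has growth bound $f(k)=(2k+1)^d$.
So Theorem~\ref{thm:front} and Lemma~\ref{lem:metric} apply to almost every realization, with non-random constants.
It remains to find the asymptotics of $T$, which depends only on $\CC$.

Let $|\cdot|$ be the $\ell_1$ norm, and let $\dist$ denote distance along open edges.
We use two standard estimates for $p>p_c$.
The first is due to Antal and Pisztora~\cite{AP}.
The second follows from~\cite{DSc} and, for $d\geq3$, the slab theorem of~\cite{GrM}.
For all $u,v\in\ZZ^d$ and $R\geq1$,
\begin{gather}
\label{eq:AP}
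    \Pr\big[C|u-v|<\dist(u,v)<\infty\big]\leq Ce^{-|u-v|/C},\\
\label{eq:holes}
    \Pr\big[\CC\text{ has no vertex }y\text{ with }|y-u|\leq R\big]\leq Ce^{-R/C}.
\end{gather}
For $x\in\ZZ^d$, let $x^*$ be the vertex of $\CC$ closest to $x$ in $\ell_1$, with ties broken by the lexicographic order of $x^*-x$.
Let $Q(x,y)=T(x^*,y^*)$.
This random function is stationary under translations and satisfies the triangle inequality.

\begin{claim}
\label{clm:Q}
For all $x,y\in\ZZ^d$ and every integer $R\geq\max\{1,|x-y|\}$, we have $\Pr[Q(x,y)>CR]\leq Ce^{-R/C}$.
\end{claim}

\begin{proof}
By~\eqref{eq:AP}, \eqref{eq:holes}, and a union bound, the following hold with probability $1-O(R^{2d}e^{-R/C})$.
First, $|x^*-x|\leq R$ and $|y^*-y|\leq R$.
Second, $\dist(u,v)=O(R)$ for all $u,v\in\CC$ that are within $\ell_1$ distance $3R$ of $x$ and satisfy $|u-v|\geq R$.
Since $\CC$ is infinite and connected, it then has a vertex $v$ with $|v-x|=3R$.
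Both $|v-x^*|$ and $|v-y^*|$ are at least $R$.
So $\dist(x^*,y^*)=O(R)$, and Lemma~\ref{lem:metric} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

Fix $x\in\ZZ^d\setminus\{0\}$.
The array $Q(jx,kx)$, for $0\leq j<k$, is non-negative, stationary, and subadditive.
It is integrable by Claim~\ref{clm:Q}, and translation by $x$ is ergodic.
By Kingman's subadditive ergodic theorem, $Q(0,kx)/k$ converges almost surely and in $L^1$ to a constant $g(x)$.
Let $g(0)=0$.

Taking expectations shows that $g(jx)=jg(x)$ for integers $j\geq0$, and that $g(x+y)\leq g(x)+g(y)$.
By Claim~\ref{clm:Q}, $g(x)=O(|x|)$.
By Lemma~\ref{lem:metric}, $Q(0,kx)=\Omega(|0^*-(kx)^*|)$, so~\eqref{eq:holes} gives $g(x)=\Omega(|x|)$.
Hence $g$ extends to a Lipschitz, convex, positively homogeneous function on $\RR^d$.
The set $\KK=\{x\colon g(x)\leq1\}$ is compact and convex, and has $0$ in its interior.

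Next we show that the convergence is uniform in the direction.
Fix $\delta>0$ and let $J=\lceil d/\delta\rceil$.
For $y\in\ZZ^d$ with $|y|\geq J$, let $k=\lfloor|y|/J\rfloor$, and obtain $x$ by rounding down the coordinates of $y/k$.
Then $|y-kx|\leq dk\leq\delta|y|$ and $|x|\leq2J+d$.
Apply Claim~\ref{clm:Q} with $R=\lceil\delta|y|\rceil$, together with the Borel--Cantelli lemma.
Almost surely, for all but finitely many $y$, both $Q(y,kx)$ and $Q(kx,y)$ are at most $C\delta|y|$.
For these $y$,
\[
    |Q(0,y)-g(y)|\leq|Q(0,kx)-kg(x)|+C\delta|y|.
\]
The first term on the right is $o(|y|)$, because $x$ ranges over a finite set.
Letting $\delta\to0$ along a sequence, we obtain that almost surely $Q(0,y)=(1+o(1))\,g(y)$ as $|y|\to\infty$.

If $0,y\in\CC$, then $T(0,y)=Q(0,y)$.
So, for every $\epsilon\in(0,1)$ and all large $t$,
\[
    \CC\cap(1-\epsilon)t\KK\subseteq\BB\big(t-\sqrt t\ln^2t\big)
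    \qquad\text{and}\qquad
    \BB\big(t+\sqrt t\ln^2t\big)\subseteq(1+\epsilon)t\KK.
\]
The result now follows from Theorem~\ref{thm:front}.
\qed

\section{Conclusion}
\label{sec:conclusion}

We have shown that holes and bottlenecks in a habitat of subexponential growth cannot make the spread of an advantageous mutation sublinear in the graph distance.
This holds however small the advantage is, and for all the standard update rules.
For attractive rules, we have also located the front on every graph of polynomial growth, and extended the Bramson--Griffeath theorem to the whole supercritical phase of percolation.

Several questions remain.
We did not optimize the speed $\alpha$, and we do not know its worst-case order over the subgraphs of $\ZZ^d$ as $r\to1$.
The error $\sqrt t\ln^2t$ is tight up to the logarithm on the line, but is presumably far from tight on percolation clusters.
Our shape theorem needs attractiveness, so it does not cover birth--Death updating.
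Finally, our growth bound must hold uniformly over all vertices.
Relaxing this would bring in random geometric graphs and Voronoi tessellations, which are natural models of tissue.

\begin{thebibliography}{99}
\small

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.}, 24, 1996.

\bibitem{ARS} T.~Antal, S.~Redner, and V.~Sood. Evolutionary dynamics on degree-heterogeneous graphs. \emph{Phys. Rev. Lett.}, 96, 2006.

\bibitem{BLZ} D.~Bertacchi, N.~Lanchier, and F.~Zucca. Contact and voter processes on the infinite percolation cluster as models of host-symbiont interactions. \emph{Ann. Appl. Probab.}, 21:1215--1252, 2011.

\bibitem{BCC} M.~Birkner, A.~Callegaro, and J.~\v{C}ern\'y. Linear spreading speed in non-monotone population models. arXiv:2607.08914, 2026.

\bibitem{BG1} M.~Bramson and D.~Griffeath. On the Williams--Bjerknes tumour growth model I. \emph{Ann. Probab.}, 9:173--185, 1981.

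\bibitem{BG2} M.~Bramson and D.~Griffeath. On the Williams--Bjerknes tumour growth model II. \emph{Math. Proc. Cambridge Philos. Soc.}, 88, 1980.

\bibitem{DS} A.~Deshayes and P.~Siest. An asymptotic shape theorem for additive random linear growth models. arXiv:1505.05000.

\bibitem{DGMRSS} J.~D\'iaz, L.~A. Goldberg, G.~B. Mertzios, D.~Richerby, M.~Serna, and P.~G. Spirakis. Approximating fixation probabilities in the generalized Moran process. \emph{Algorithmica}, 69, 2014.

\bibitem{DGRS} J.~D\'iaz, L.~A. Goldberg, D.~Richerby, and M.~Serna. Absorption time of the Moran process. \emph{Random Structures Algorithms}, 49, 2016.

\bibitem{DFL} R.~Durrett, J.~Foo, and K.~Leder. Spatial Moran models, II: Cancer initiation in spatially structured tissue. \emph{J. Math. Biol.}, 72, 2016.

\bibitem{DSc} R.~Durrett and R.~H. Schonmann. Large deviations for the contact process and two dimensional percolation. \emph{Probab. Theory Related Fields}, 77, 1988.

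\bibitem{Fer} I.~Ferreira. The probability of survival for the biased voter model in a random environment. \emph{Stochastic Process. Appl.}, 34, 1990.

\bibitem{FGLSi} J.~Foo, E.~B. Gunnarsson, K.~Leder, and D.~Sivakoff. Dynamics of advantageous mutant spread in spatial death-birth and birth-death Moran models. arXiv:2209.11852, 2022.

\bibitem{FGLSt} J.~Foo, E.~B. Gunnarsson, K.~Leder, and K.~Storey. Spread of premalignant mutant clones and cancer initiation in multilayered tissue. \emph{Ann. Appl. Probab.}, 33, 2023.

\bibitem{GM} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.}, 22, 2012.

\bibitem{Gia} G.~Giakkoupis. Amplifiers and suppressors of selection for the Moran process on undirected graphs. arXiv:1611.01585, 2016.

\bibitem{GLR} L.~A. Goldberg, J.~Lapinskas, and D.~Richerby. Phase transitions of the Moran process and algorithmic consequences. \emph{Random Structures Algorithms}, 56, 2020.

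\bibitem{GrM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430, 1990.

\bibitem{Kes} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.}, 3, 1993.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LHN} E.~Lieberman, C.~Hauert, and M.~A. Nowak. Evolutionary dynamics on graphs. \emph{Nature}, 433, 2005.

\bibitem{Lig} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{LTV} O.~Louidor, R.~J. Tessler, and A.~Vandenberg-Rodes. The Williams--Bjerknes model on regular trees. \emph{Ann. Appl. Probab.}, 24, 2014.

\bibitem{Pem} R.~Pemantle. The contact process on trees. \emph{Ann. Probab.}, 20, 1992.

\bibitem{WB} T.~Williams and R.~Bjerknes. Stochastic model for abnormal clone spread through epithelial basal layer. \emph{Nature}, 236, 1972.

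\end{thebibliography}

\end{document}
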